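\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\twr}{{\rm twr}}

\begin{document}
\title{The Erd\H os--Hajnal hypergraph Ramsey problem\\ for large uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that there are absolute constants $c,C>0$ with the following property. For all $k\ge 6$ and $m\ge C$, there is a $k$-uniform hypergraph on at least $\twr_{k-2}(cm\log m)$ vertices in which any $k+1$ vertices span at most $k-2$ edges and any $n=k+m$ vertices span at least one. The height of the tower is best possible. Mubayi, Suk and Zhu reached this height with $n^{1/4}$ on top, and their proof needs $n$ to be at least a constant multiple of $2^kk!$. More generally, we show that all but the last case of the underlying conjecture of Erd\H os and Hajnal hold uniformly in $k$, in a range of $n$ that is optimal up to a constant in an exponent.
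\end{abstract}

\section{Introduction}

Let $r_k(s,n)$ denote the least $N$ such that every red/blue coloring of the $k$-subsets of $[N]$ has a red clique of size $s$ or a blue clique of size $n$. These numbers are measured by the tower function, given by $\twr_1(x)=x$ and $\twr_{i+1}(x)=2^{\twr_i(x)}$. Upper bounds come from an argument of Erd\H os and Rado \cite{ER}, and lower bounds come from the stepping-up method of Erd\H os and Hajnal (see \cite{EHR}).

In the off-diagonal setting, where $s$ is fixed, the most difficult case is $s=k+1$. The tower height of $r_k(k+1,n)$ was determined only recently, by Du, Hu, Liu and Wang \cite{DHLW}. In 1972, Erd\H os and Hajnal \cite{EH} proposed a refinement of this case.

\begin{definition}
For $2\le t\le k+1$, let $r_k(k+1,t;n)$ be the least $N$ such that every red/blue coloring of the $k$-subsets of $[N]$ has $k+1$ vertices spanning at least $t$ red sets, or a blue clique of size $n$.
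\end{definition}

They conjectured that, for fixed $2\le t\le k$,
\begin{equation}\label{conj}
r_k(k+1,t;n)=\twr_{t-1}(n^{\Theta(1)}).
\end{equation}
Throughout, we write $d=k-t+1$. Mubayi and Suk \cite{MS} proved the upper bound $\twr_{t-1}(O(n^d\log n))$ and verified (\ref{conj}) for $3\le t\le k-2$. For $t\geq 4$, the top of their lower bound has order $n^d$ or $n^{d/2}$, according as $k-t$ is even or odd. Mulrenin and Pohoata \cite{MP} gained a further factor $\log n$. Mubayi, Suk and Zhu \cite{MSZ} settled the case $t=k-1$ by showing that $r_5(6,4;n)>2^{2^{cn^{1/4}}}$ and stepping up. The case $t=k$ is open for $k\ge4$; see \cite{BHLW,FHLL}.

All of these results treat $k$ as a constant. The stepping-up lemma of \cite{MS} multiplies $n$ by $2k$ when it raises the uniformity to $k$. The bound of \cite{MSZ} is therefore
\[
r_k(k+1,k-1;n)>\twr_{k-2}\Big(c\big(n/(2^kk!)\big)^{1/4}\Big),
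\]
and it requires $n$ to be at least a constant multiple of $2^kk!$. Our main result shows that the full tower height appears as soon as $n$ exceeds $k$ by an absolute constant. It also raises the exponent from $1/4$ to $1$.

\begin{theorem}\label{main}
There are absolute constants $c,C>0$ such that, for all $k\ge6$ and $m\ge C$,
\[
\twr_{k-2}(cm\log m)\le r_k(k+1,k-1;k+m)\le \twr_{k-2}(Cm^2\log m).
\]
\end{theorem}

For smaller $t$, the loss in our lower bound depends only on $d$.

\begin{theorem}\label{main2}
There is an absolute constant $C$ such that, for all $3\le t\le k-2$ and $m\ge d^C$,
\[
\twr_{t-1}\big((m/d^C)^d\big)\le r_k(k+1,t;k+m)\le \twr_{t-1}(Cm^d\log m).
\]
\end{theorem}

Adding the known cases $(k,t)=(4,3)$ and $(5,4)$, we obtain a uniform version of (\ref{conj}).

\begin{corollary}\label{cor}
For all $3\le t\le k-1$ and $n\ge k+d^C$, we have
\[
r_k(k+1,t;n)=\twr_{t-1}\big((n-k)^{\Theta(d)}\big),
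\]
where $C$ and the implied constants are absolute.
\end{corollary}

The hypothesis on $n$ is best possible apart from the value of $C$. Indeed, if $d\to\infty$ and $n-k=d^{1+o(1)}$, then Lemma \ref{upper} gives an upper bound with only $(n-k)^{o(d)}$ on top.

The new ingredients are Lemmas \ref{poly} and \ref{add}, each of which performs any number of stepping-up steps at once. The first loses a polynomial factor in total and applies even when $t$ is much smaller than $k$. The second applies once $t$ is a little larger than $k/2$, and it increases $n-k$ by $O(d)$ however many steps are taken. For ordinary Ramsey numbers, a stepping-up lemma with a constant additive loss per step is due to Conlon, Fox and Sudakov \cite{CFS}, and cliques barely larger than $k$ are studied in \cite{BDHLW,DLR,PRW}. Lemma \ref{add} borrows the use of shift graph colorings from \cite{DLR,PRW}, and the selection of local maxima of such a coloring from Cole and Vishkin \cite{CV}.

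\section{Proofs of Theorems \ref{main} and \ref{main2}}

A \emph{$(k,t,n)$-graph} is a $k$-uniform hypergraph in which any $k+1$ vertices span at most $t-1$ edges and any $n$ vertices span at least one. There is a $(k,t,n)$-graph on $N$ vertices if and only if $r_k(k+1,t;n)>N$. A \emph{face} of a set is a subset obtained by deleting one element. An \emph{interval} of a set of integers is a subset of consecutive elements. Logarithms are to base $2$.

Given $V_0=\{0,\dots,N-1\}$, put $V_{i+1}=\{0,\dots,2^{|V_i|}-1\}$, so that $|V_s|=\twr_{s+1}(N)$. For distinct $u,v\in V_{i+1}$, let $\delta(u,v)\in V_i$ be the highest position at which their binary expansions differ. The \emph{word} of $S=\{v_1<\dots<v_r\}$ has the \emph{letters} $\delta_j=\delta(v_j,v_{j+1})$ for $1\le j<r$. An interior letter is a \emph{peak} if it is larger than both of its neighbors, and a \emph{valley} if it is smaller than both. Peaks and valleys are called \emph{extrema}. We call $S$ \emph{monotone} if its word is monotone, and then $\partial S$ denotes the set of its letters. The first property below is standard, and it implies the other two.

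\medskip\noindent
\textbf{Property I}: We have $\delta(v_i,v_j)=\max_{i\le p<j}\delta_p$ for $i<j$, and this maximum is attained only once.

\medskip\noindent
\textbf{Property II}: Deleting $v_1$ or $v_r$ erases the first or last letter, and deleting any other $v_j$ erases the smaller of $\delta_{j-1},\delta_j$. Thus a peak is erased by no deletion, a letter smaller than all its neighbors by two deletions, and every other letter by exactly one.

\medskip\noindent
\textbf{Property III}: Let $S$ be monotone. Then every $S'\subseteq S$ is monotone, and the sets $\partial S'$ are exactly the subsets of $\partial S$. The face of $\partial S$ that omits the least element comes from two faces of $S$, and every other face of $\partial S$ comes from one.

\medskip
Every subset of $V_0$ is called \emph{pure}. For $i\geq 1$, a set $S\subseteq V_i$ is pure if it is monotone and $\partial S\subseteq V_{i-1}$ is pure. Subsets of pure sets are pure. Given a $k$-uniform hypergraph $H$ on $V_0$, a \emph{lifted edge} in $V_s$ is a pure $(k+s)$-set $S$ with $\partial^sS\in H$. Applying Property III $s$ times gives the following.

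\begin{lemma}\label{lift}
If $H$ is a $(k,t,n)$-graph, then every pure $(k+s+1)$-subset of $V_s$ contains at most $t+s-1$ lifted edges, and every pure $(n+s)$-subset contains at least one.
\end{lemma}

In each construction, the task is to add edges that meet the large impure sets.

\subsection{The first steps}

We begin with a random construction of the kind used in \cite{EH,MS}, keeping track of the dependence on $d$.

\begin{lemma}\label{base}
For $d\ge2$ and $n\ge d^{10}$, there is a $(d+2,3,n)$-graph on $N=\lceil 2^{(n/d^{10})^d}\rceil$ vertices.
\end{lemma}

\begin{proof}
Let $k=d+2$, and label the $(k-1)$-subsets of $[N]$ with independent random bits. Make $\{v_1<\dots<v_k\}$ an edge if, for every $i$, the face omitting $v_i$ has label $i\bmod 2$. Suppose that the faces of a $(k+1)$-set omitting its $i$th and $j$th elements are edges, where $i<j$. The label of their intersection is congruent to both $i$ and $j-1$, so $j-i$ is odd. Hence no $k+1$ vertices span three edges.

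In any $n$-set we can greedily choose at least $\binom nk/(kn)$ subsets of size $k$, no two of which share a face. They are edges independently, each with probability $2^{-k}$. So the $n$-set spans no edge with probability at most $e^{-nX}$, where $X=n^d/(k(2k)^k)\ge(n/d^9)^d$. Since $N<e^X$, a union bound finishes the proof.
\end{proof}

Splitting a set $S\subseteq V_1$ at its largest letter, and repeating this in both parts, gives a binary tree with leaf set $S$. The tree of a subset is the subtree that it spans. A \emph{cherry} is a pair of sibling leaves, and cherries correspond to the letters that are smaller than all their neighbors. A monotone set has at most one cherry. When a leaf $v$ is deleted, the cherries not containing $v$ survive. A new cherry appears exactly when $v$ lies in a cherry whose sibling is a leaf.

We also need the following fact.
\begin{equation}\label{three}
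\text{A non-monotone set of size at least $6$ has at most three monotone faces.}
\end{equation}
Indeed, the words of two faces share at least three letters, so all monotone faces run in the same direction, say increasing. The word of the set has a descent $\delta_j>\delta_{j+1}$, and one of these two letters must be erased. By Property II, at most three deletions do this.

The next lemma is a variant of the stepping-up lemma of Mubayi and Suk \cite{MS}.

\begin{lemma}\label{one}
Let $k\ge6$ and $t\ge4$. Let $H$ be a $(k-1)$-uniform hypergraph on $V_0$ in which every $n$-set spans an edge. Suppose that every $k$-set spans at most $t-1$ edges when the face omitting its least element is counted twice. Then there is a $(k,t,2kn)$-graph on $V_1$. In particular, this holds if $H$ is a $(k-1,t-1,n)$-graph.
\end{lemma}

\begin{proof}
Call a $k$-set \emph{special} if it has $\lfloor k/2\rfloor$ cherries and, when $k$ is odd, its remaining leaf is a child of the root. The edges are the lifted edges and the special sets.

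Let $|S|=k+1$. If $S$ has no special face, then it spans at most $t-1$ edges, by Property III or by (\ref{three}). Suppose it has one. Then $S$ has at least $\lfloor k/2\rfloor\ge3$ cherries, so no face is monotone. We show that at most three faces are special.

If every leaf of $S$ lies in a cherry, then the deleted leaf must lie in a cherry attached to the root, and there is at most one such cherry. Otherwise $S$ has exactly $\lfloor k/2\rfloor$ cherries and one or two other leaves. To obtain a special face we must delete such a leaf $u$, or a member of a cherry that is the sibling of $u$. So three deletions belong to $u$ if its sibling is a cherry, and one otherwise. This settles the case of even $k$. For odd $k$, let $u,u'$ be the two leaves outside cherries. If the sibling of $u$ is a cherry, this remains true after any deletion belonging to $u'$. Then $u$ is not a child of the root, and the face is not special. So again there are at most three special faces.

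Now let $|A|=2kn$. If $n$ consecutive letters of its word are monotone, then $A$ contains a lifted edge. Otherwise $A$ has at least $k$ cherries, since a word with $q$ cherries is covered by $2q$ monotone intervals. Take $\lfloor k/2\rfloor$ cherries from one side of the root and, if $k$ is odd, a leaf from the other side. This is a special set.
\end{proof}

For $t=k-1$ we start from a theorem of Mulrenin and Pohoata \cite[Theorem 1.3]{MP}: for each fixed $k\ge3$,
\begin{equation}\label{mp}
r_k(k+1,3;\ell)\ge 2^{\Omega(\ell^{k-2}\log\ell)}.
\end{equation}
The $5$-vertex shape used below also appears in \cite{MSZ}, where only some of its copies are colored red. We can keep all of its copies because we go on to uniformity six.

\begin{lemma}\label{six}
There is $c>0$ such that, for all large $n$, there is a $(6,5,n)$-graph on at least $\twr_4(cn\log n)$ vertices.
\end{lemma}

\begin{proof}
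By (\ref{mp}), there is a $(4,3,\ell)$-graph on a set $V_0$ of size $2^{\Omega(\ell^2\log\ell)}$. Call a $5$-subset of $V_1$ a \emph{hook} if $\delta_2$ is its largest letter and $\delta_3<\delta_4$. Let $G$ consist of the lifted edges and the hooks. We check that $G$ satisfies the hypothesis of Lemma \ref{one} with $k=6$, $t=5$ and $n=\ell^2+1$. That lemma then gives a $(6,5,12(\ell^2+1))$-graph on $V_2$, which suffices.

Let $|S|=6$. We must show that $S$ spans at most three edges, or four edges that all contain $\min S$. If no face is a hook, this follows from Lemma \ref{lift} and (\ref{three}). Otherwise, let $p$ be the number of leaves on the left of the root. A hook has two leaves on the left of its root, so $p\ne4$.

\textit{Case 1}: $p\in\{1,5\}$. The only hook is obtained by deleting the leaf attached to the root. A face has just one cherry only if it omits one of the first two vertices of this hook. So there are at most three edges.

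\textit{Case 2}: $p=2$. Since some face is a hook, the word of the last four vertices is not decreasing. So the faces omitting one of the first two vertices are neither monotone nor hooks.

\textit{Case 3}: $p=3$. No face is monotone, and every hook omits one of the first three vertices.

Finally, suppose that $A\subseteq V_1$ spans no edge. Its monotone subsets have at most $\ell$ elements. Walk down from the root to a leaf, moving right if the left child is a leaf and moving left otherwise. A move to the right leaves one leaf behind. A move to the left leaves behind a subtree whose word is decreasing, as there is no hook, and so this subtree has at most $\ell$ leaves. The final leaf, together with one leaf left behind at each move in a given direction, forms a monotone set. Hence there are at most $\ell-1$ moves in each direction, and $|A|\le1+(\ell-1)(\ell+1)=\ell^2$.
\end{proof}

\subsection{Many steps with a polynomial loss}

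\begin{lemma}\label{poly}
Let $k\ge t\ge30$ and $s\ge0$. If there is a $(k,t,n)$-graph $H$ on $V_0$, then there is a $\big(k+s,\,t+s,\,(k+s)^{20}(n+2s)\big)$-graph on $V_s$.
\end{lemma}

Lemma \ref{one} keeps a single monotone piece of a word and discards the rest. Here we keep many pieces, so that extrema found at different depths can be used in the same edge.

Removing the $e$ extrema of a word cuts it into $e+1$ monotone intervals, possibly empty, which we call \emph{legs}. The letters of a leg that are next to an extremum are its \emph{guards}, and the other letters form its \emph{core}. A valley is \emph{loose} if the smaller of its two neighbors is a peak. A word is \emph{tame} if it has no loose valley and no leg of length one. It is a \emph{zigzag} if all its interior letters are extrema. The following facts are immediate.

\begin{itemize}
\item[(E1)] Erasing a letter of a leg leaves the extrema unchanged, unless it is the only letter of the first or last leg. In that case one extremum disappears.
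\item[(E2)] Erasing a loose valley removes two extrema, since its smaller neighbor becomes an interior letter that is not an extremum.
\item[(E3)] In a tame word, erasing a valley turns its smaller neighbor, which is a guard, into a valley. The other extrema are unchanged.
\end{itemize}

Hence, if the word of $S$ is tame, each face of $S$ has the same legs as $S$, except that one leg has lost one letter.

Define a set $S\subseteq V_i$ to be \emph{good} if one of the following holds.
\begin{enumerate}
\item $|S|\le19$.
\item $i=0$ and $S\in H$.
\item $i\ge1$ and the word of $S$ is a zigzag.
\item $i\ge1$, the word of $S$ is tame, every leg except possibly the last has even length, and every core is good as a subset of $V_{i-1}$.
\end{enumerate}

\begin{lemma}\label{few}
Let $S\subseteq V_i$ with $2\le|S|\le k+i+1$, and suppose that $S$ is not a pure set of size $k+i+1$. Give its first and last elements weights $\alpha,\beta\ge4$, and give all other elements weight $1$. Then the elements whose deletion leaves a good set have total weight at most $\alpha+\beta+i+18$.
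\end{lemma}

\begin{proof}
We use induction on $i$. The bound is clear if at most $20$ faces are good, so assume otherwise. Then $|S|>20$, and no face is good by rule 1. If $i=0$, then $|S|\le k$ and no face is good. Thus $i\ge1$. Let $w$ be the word of $S$.

At most six faces are zigzags. Indeed, if some interior letter of $w$ is not an extremum, we must delete one of the four vertices that span this letter and its neighbors. If $w$ is a zigzag, then deleting any vertex other than the first three and the last three erases a loose valley, and (E2) applies.

A loose valley or a leg of length one is witnessed by at most six consecutive vertices, and it persists unless one of them is deleted. So if $w$ were not tame, at most twelve faces would be good. Hence $w$ is tame. Each face now has at most one leg of length one, so it is not a zigzag. All good faces therefore satisfy rule 4.

The good faces all shorten the same leg. If a leg of $w$ other than the last has odd length, it must be that leg, and otherwise it must be the last. Let $K$ be the core of this leg in $w$. As more than $20$ faces are good, $|K|\ge2$. A deletion that shortens the leg removes one letter from its core, because a lost guard is replaced by the nearest letter of $K$. Move the weight of the deleted vertex to this letter. If the face of $S$ is good, then so is the corresponding face of $K$.

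By Property II, each interior letter of $K$ receives weight $1$. If the first letter of $K$ follows a guard, it receives at most $4\le\alpha$: one for itself, one for the guard, and at most two for a valley. Otherwise it is the first letter of $w$, and it receives $\alpha$, plus $1$ if it is smaller than its neighbor. The same holds for the last letter with $\beta$. Since the letters of $K$ are monotone, the extra $1$ occurs at one end at most.

Finally, either $w$ is monotone and $K=\partial S$, or $|K|<|S|-1$. In both cases $K\subseteq V_{i-1}$ satisfies the hypothesis of the lemma. By induction, the total weight is at most $(\alpha+\beta+1)+(i-1)+18$.
\end{proof}

\begin{lemma}\label{many}
Let $x,P\ge1$. If $A\subseteq V_i$ has no pure subset of size $P$ and $|A|\ge x^{20}(P+i)$, then $A$ has a good subset of size exactly $x$.
\end{lemma}

\begin{proof}
We use induction on $i$, the case $i=0$ being vacuous. Suppose that $A$ has no good $x$-subset. Then $x\ge20$. The word of $A$ has fewer than $x$ extrema, since otherwise we could erase the legs between them and find a zigzag on $x$ vertices.

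By deleting vertices, repeatedly erase a loose valley or a letter of a leg with at most three letters. By (E1) and (E2), the number of extrema never increases, and it stays constant for at most $3x$ consecutive steps. So the process stops within $4x^2$ steps. The resulting word has no loose valley. It has $r\le x$ nonempty legs, each with at least four letters, and at most $3x$ of its letters lie outside the cores. There are at most three extrema between two successive nonempty legs, because a valley between two peaks is loose.

Put $q=\min(r,\lfloor x/5\rfloor)$. Take any $q$ successive nonempty legs, and consider the subword from the start of the first to the end of the last. In this subword, let $K_1,\dots,K_q$ be the cores of these legs, and let $p$ be the number of other letters. Each $K_j$ contains the original core, and $3(q-1)\le p\le5(q-1)$. Put $y=x-1-p$, so that $y\ge4$.

Let $c_j$ be the least positive integer such that $K_j$ has no good subset of size $c_j$. Then $c_j\ge3$. By Property III, $K_j$ has no pure subset of size $P$, so by induction $|K_j|<c_j^{20}(P+i-1)$.

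Suppose that $\sum_j(c_j-2)\ge y$. We choose integers $0\le x_j<c_j$ with sum $y$. If $q=1$, take $x_1=y$. Otherwise start with $x_1=1$, $x_2=\dots=x_{q-1}=0$, and the value $x_q\in\{1,2\}$ that gives the sum the parity of $y$. Then raise the $x_j$ in steps of two until their sum is $y$. Erase letters from each $K_j$ so as to leave a good set of size $x_j$. All extrema and guards are kept, so the resulting word is tame, and all its legs except possibly the last have even length. It is the word of a good $x$-subset of $A$, a contradiction.

Therefore $\sum_jc_j\le y-1+2q\le x+1-q$, and so
\[
\sum_j|K_j|<(x+1-q)^{20}(P+i-1).
\]
The nonempty legs can be covered by $\lceil r/q\rceil$ groups of $q$ successive ones. We have $\lceil r/q\rceil(x+1-q)^{20}\le x^{20}$. This is clear if $q=r$, and otherwise it follows from $\lceil r/q\rceil\le6$ and $x+1-q\le0.9x$. Hence
\[
|A|<1+4x^2+3x+x^{20}(P+i-1)<x^{20}(P+i),
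\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{poly}]
The edges are the good $(k+s)$-subsets of $V_s$. Since $k\ge20$, a pure $(k+s)$-set is good exactly when it is a lifted edge. So a pure $(k+s+1)$-set spans at most $t+s-1$ edges by Lemma \ref{lift}. An impure one spans at most $s+26$ edges, by Lemma \ref{few} with $\alpha=\beta=4$. A set of size $(k+s)^{20}(n+2s)$ spans an edge by Lemma \ref{lift} if it has a pure subset of size $P=n+s$, and by Lemma \ref{many} if it does not.
\end{proof}

\subsection{Many steps with an additive loss}

\begin{lemma}\label{add}
Let $b=k-t+2\ge1$, $n\ge k\ge2b+14$ and $s\ge0$. If there is a $(k,t,n)$-graph on $V_0$, then there is a $(k+s,\,t+s,\,n+s+2b+18)$-graph on $V_s$.
\end{lemma}

\begin{proof}
A \emph{flaw} of a set $S\subseteq V_s$ is a minimal impure interval of $S$. Let $S$ be impure, and let $i\le s-1$ be least such that $\partial^iS$ is not monotone. An extremum in the word of $\partial^iS$, together with its neighbors, is spanned by four consecutive elements. These come from $i+4$ consecutive elements of $S$. It follows that a flaw $F$ has at most $s+3$ elements, and that the word of $\partial^{|F|-4}F$ has three letters with an extremum in the middle. The \emph{type} of $F$ records whether this is a peak or a valley.

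Two flaws of the same size $i+4$ that start at consecutive elements have different types. To see this, let $U$ be their union. For each $j<i$ in turn, the word of $\partial^jU$ is covered by two monotone intervals that share at least three letters, so it is monotone. The two extrema are then neighbors in the word of $\partial^iU$.

Put $L=k+s-2b-2$, so that $L\ge s+12$. The \emph{main flaw} of an impure $L$-set is the rightmost of its longest flaws. Give the set color $1$ if its main flaw contains its first element. Give it color $2$ or $3$, according to the type, if the main flaw contains its last element. Otherwise give it color $4$ or $5$, according to the parity of the position at which the main flaw starts.

We claim that, for $v_1<\dots<v_{L+1}$, the sets $X=\{v_1,\dots,v_L\}$ and $Y=\{v_2,\dots,v_{L+1}\}$ have different colors whenever both are impure. Let $F$ and $F'$ be their main flaws.

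\textit{Case 1}: Both have color $1$. Then $F'\subseteq X$, so $|F'|<|F|$ by the choice of $F$. This gives $F'\subsetneq F$, which is impossible.

\textit{Case 2}: Both colors lie in $\{2,3\}$. Then $F\subseteq Y$, so $|F'|\ge|F|$. Strict inequality would give $F\subsetneq F'$. So the sizes are equal and the types differ.

\textit{Case 3}: Both colors lie in $\{4,5\}$. Then $F,F'\subseteq X\cap Y$, so $F=F'$ and the parities differ.

This proves the claim. Call an $(L+2)$-set \emph{marked} if its three intervals of size $L$ are impure and the middle one has a larger color than the other two. Two intervals of size $L+2$ that start at consecutive elements cannot both be marked. The edges of our hypergraph are the lifted edges, and the $(k+s)$-sets that become marked when their first $b$ and last $b$ elements are removed.

Let $|S|=k+s+1$. If $S$ is pure, then Lemma \ref{lift} applies. Suppose it is impure. Since $|S|-b=t+s-1$, we need $b$ faces that are not edges. Write $S=S^-\cup Z\cup S^+$, where $S^-$ and $S^+$ consist of the first $b$ and the last $b$ elements. The middle $L+2$ elements of a face form $Z\setminus\{\min Z\}$ if the deleted vertex is in $S^-$, and $Z\setminus\{\max Z\}$ if it is in $S^+$. If $Z$ is impure, then none of these $2b$ faces is a lifted edge, and one of the two middle sets is not marked. If $Z$ is pure, then neither middle set is marked. In this case fix a flaw of $S$. As $|Z|>s+3$, the flaw misses $S^-$ or $S^+$, and the $b$ corresponding faces are impure. Either way, $b$ faces are not edges.

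Now let $|A|=n+s+2(b+9)$. If its middle $n+s$ elements form a pure set, then $A$ contains a lifted edge. Otherwise they contain a flaw, and hence an impure interval $J$ of size $L-9$. The ten intervals of $A$ of size $L$ that contain $J$ are impure, and they avoid the first $b$ and last $b$ elements of $A$. Their colors form a sequence in $\{1,\dots,5\}$ in which neighboring terms differ. If such a sequence has no peak, it decreases and then increases, so it has at most nine terms. Thus three consecutive intervals form a marked set. Adding $b$ elements on each side gives an edge.
\end{proof}

\subsection{The upper bound}

For fixed $k$, the following bound is due to Mubayi and Suk \cite{MS}. We include a proof because we need constants that do not depend on $k$.

\begin{lemma}\label{upper}
Let $3\le t\le k-1$, $m\ge1$ and $Q=m+d+1+\binom{m+d+1}{d}$. Then
\[
r_k(k+1,t;k+m)\le\twr_{t-1}\big((d+5)(Q+1)\log Q\big).
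\]
\end{lemma}

\begin{proof}
Define $f_k(t;n)$ like $r_k(k+1,t;n)$, but require one of the $t$ red sets to consist of the first $k$ of the $k+1$ vertices. Clearly $r_k(k+1,t;n)\le f_k(t;n)$.

First let $t=3$, $k=d+2$ and $n=k+m$, and take a coloring on $[N]$ with neither structure. We assign a record to each vertex $w$. Start with $U=[N]$ and $B=\emptyset$. In each round let $v=\min U$, and stop if $v=w$. For $u\in U\setminus\{v\}$, let $\tau(u)$ be the lexicographically first $d$-set $T\subseteq B$ such that $T\cup\{v,u\}$ is red, and let $\tau(u)=0$ if there is none. Record $\tau(w)$, describing a subset of $B$ by its positions in $B$. Replace $U$ by $\{u\in U\setminus\{v\}:\tau(u)=\tau(w)\}$, and add $v$ to $B$ if $\tau(w)=0$.

The set $B$ is a blue clique, so $|B|\le n-1$. If some $T$ were recorded in the rounds of both $v$ and $v'$, where $v<v'$, then $T\cup\{v,v'\}$, $T\cup\{v,w\}$ and $T\cup\{v',w\}$ would be red, which is forbidden. So a record has at most $Q$ entries, each with at most $Q$ possible values. The record determines $w$, and hence $f_k(3;n)\le Q^{Q+1}$.

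Next, for general $k$ and $t$, put $R=f_k(t;n)$. We claim that $f_{k+1}(t+1;n+1)\le2^{R^{k+1}}$. Among $2^{R+\binom Rk}\le2^{R^{k+1}}$ vertices, the greedy argument of Erd\H os and Rado \cite{ER} finds $v_1<\dots<v_{R+1}$ such that the color of any $k+1$ of them depends only on the first $k$. This defines a coloring of the $k$-subsets of $\{v_1,\dots,v_R\}$. A blue $n$-clique in it extends by $v_{R+1}$ to a blue $(n+1)$-clique. If a $(k+1)$-set $S$ has $t$ red faces including the first, then $S$ itself is red, and $S\cup\{v_{R+1}\}$ has $t+1$ red faces including the first. This proves the claim.

Fix $d$ and $m$, and put $y_t=f_k(t;k+m)^{k+3}$, where $k=t+d-1$. Since $R\ge k\ge4$, the claim gives $\log y_{t+1}\le(k+4)R^{k+1}\le y_t$. Thus $y_t\le\twr_{t-1}(\log y_3)$, as required.
\end{proof}

\subsection{Completing the proofs}

If $m\ge d\ge2$, then $Q\le2(3m)^d/d!$ in Lemma \ref{upper}. The top of the tower there is then $O(m^d\log m)$ with an absolute constant. This proves both upper bounds.

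For the lower bounds, fix $d\ge2$ and note that Lemmas \ref{one}, \ref{poly} and \ref{add} all preserve $d$. Let $t_0=5$ if $d=2$, and let $t_0=3$ otherwise. Start from a $(t_0+d-1,t_0,n_0)$-graph on $N$ vertices, where $n_0\ge d^{10}$. We raise its second parameter in three stages, stopping as soon as it equals $t$.

\begin{enumerate}
\item Up to $30$, apply Lemma \ref{one} at most $27$ times. Each application multiplies $n$ by at most $2(d+29)$.
\item From $30$ up to $d+30$, apply Lemma \ref{poly} once, with $s\le d$. This replaces $n$ by at most $(2d+29)^{20}(n+2d)$.
\item Beyond $d+30$, apply Lemma \ref{add} once. Here $b=d+1$, and the initial uniformity is $2d+29\ge2b+14$. This increases $n-k$ by $2d+20$.
\end{enumerate}

So there is an absolute constant $C_1$ such that, for all $t\ge t_0$ and $m\ge d^{C_1}n_0$,
\[
r_k(k+1,t;k+m)>\twr_{t-t_0+1}(N).
\]
Take $n_0=\lfloor m/d^{C_1}\rfloor$. For $d=2$, Lemma \ref{six} gives $N\ge\twr_4(cn_0\log n_0)$, and Theorem \ref{main} follows. For $d\ge3$, Lemma \ref{base} gives $N\ge\twr_2((n_0/d^{10})^d)$, and Theorem \ref{main2} follows. \hfill$\square$

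\section{Concluding remarks}

We have not settled the last case $t=k$ of (\ref{conj}). For $t=k-1$ and $k\ge6$, the exponent at the top of the tower is now known to lie between $1$ and $2$, and we have not determined it. For $k=5$, our argument does not improve on \cite{MSZ}. When $d\ge3$ is fixed, starting from (\ref{mp}) in place of Lemma \ref{base} gives $r_k(k+1,t;k+m)=\twr_{t-1}(\Theta(m^d\log m))$ for large $m$, with all constants depending only on $d$.

Lemmas \ref{one} and \ref{add} also allow $t=k$ and $t=k+1$. In these cases, a lower bound for a single uniformity $k\ge5$ passes to all larger uniformities, and $n-k$ changes only by a bounded factor. For example, the bound $r_k(k+1,n)\ge\twr_{k-1}(n^{\Omega(1)})$ for fixed $k\ge 4$ from \cite{DHLW} becomes $r_k(k+1,k+m)\ge\twr_{k-1}(m^c)$ for all $k\ge4$ and $m\ge C$.

Finally, it would be interesting to know whether $r_k(k+1,t;k+m)=\twr_{t-1}\big(\binom{m+d}{d}^{\Theta(1)}\big)$ for $3\le t\le k-1$ as soon as $m\ge Cd$. Corollary \ref{cor} gives this for $m\ge d^C$.

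\begin{thebibliography}{99}

\bibitem{BDHLW} H. Bai, L. Du, X. Hu, R. Liu and G. Wang, New tower-type lower bounds for hypergraph Ramsey numbers, arXiv:2606.24198.

\bibitem{BHLW} H. Bai, X. Hu, K. Liu and G. Wang, Hypergraph Ramsey numbers via oriented palette constructions, arXiv:2611.30248.

\bibitem{CV} R. Cole and U. Vishkin, Deterministic coin tossing with applications to optimal parallel list ranking, \emph{Inform. and Control} 70 (1986), 32--53.

\bibitem{CFS} D. Conlon, J. Fox and B. Sudakov, An improved bound for the stepping-up lemma, \emph{Discrete Appl. Math.} 161 (2013), 1191--1196.

\bibitem{DHLW} L. Du, X. Hu, R. Liu and G. Wang, A double-exponential lower bound for $r_4(5,n)$, arXiv:2604.23986.

\bibitem{DLR} D. Duffus, H. Lefmann and V. R\"odl, Shift graphs and lower bounds on Ramsey numbers $r_k(l;r)$, \emph{Discrete Math.} 137 (1995), 177--187.

\bibitem{EH} P. Erd\H os and A. Hajnal, On Ramsey like theorems, problems and results, in \emph{Combinatorics (Oxford, 1972)}, 123--140.

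\bibitem{EHR} P. Erd\H os, A. Hajnal and R. Rado, Partition relations for cardinal numbers, \emph{Acta Math. Acad. Sci. Hungar.} 16 (1965), 93--196.

\bibitem{ER} P. Erd\H os and R. Rado, Combinatorial theorems on classifications of subsets of a given set, \emph{Proc. London Math. Soc.} (3) 2 (1952), 417--439.

\bibitem{FHLL} C. Fan, X. Hu, Q. Lin and X. Lu, New bounds of two hypergraph Ramsey problems, arXiv:2410.22019.

\bibitem{MS} D. Mubayi and A. Suk, The Erd\H os--Hajnal hypergraph Ramsey problem, \emph{J. Eur. Math. Soc.} 22 (2020), 1247--1259.

\bibitem{MSZ} D. Mubayi, A. Suk and E. Zhu, A note on the Erd\H os--Hajnal hypergraph Ramsey problem, arXiv:2003.00074.

\bibitem{MP} E. Mulrenin and C. Pohoata, On some off-diagonal hypergraph Ramsey problems, arXiv:2611.32594.

\bibitem{PRW} P. Pudl\'ak, V. R\"odl and W. J. Wesley, A lower bound on the Ramsey number $R_k(k+1,k+1)$, preprint.

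\end{thebibliography}

\end{document}
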